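\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Dixmier's problem for unitary forms]{Dixmier's problem for unitary forms of differential operators on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hermitian form $h$ of rank $n+1$ over a field of characteristic zero defines forms of the rings of twisted differential operators on $\mathbb{P}^{n}$ and of their Poisson analogues. We show that for $n\geq4$, all injective endomorphisms of such an algebra are bijective if and only if $h$ is anisotropic. Anisotropy is sufficient for every $n$. In particular, every polynomial symplectic self-map of $\mathbb{CP}^{n}$ is unitary. We also answer Dixmier's problem positively for certain forms of Grassmannians attached to division algebras.
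\end{abstract}
\maketitle

\section*{Introduction}

An associative or Poisson algebra over a field $k$ of characteristic zero has the \emph{Dixmier property} if each of its injective $k$-endomorphisms is bijective. Dixmier \cite{Di68} asked whether the first Weyl algebra has this property. For Weyl algebras of arbitrary rank, the question and its Poisson version are stably equivalent to the Jacobian Conjecture \cite{Ts,BK,AE}. Alp\"oge's counterexample to the latter (see \cite[Theorem 3.3]{Ga}) shows that both have a negative answer in rank at least three, and the Poisson version fails in rank two as well \cite{Lo}. The problem is thus to find out which algebras do have the property. It is studied for instance in \cite{FL} for skew polynomial rings and in \cite{HN} for Poisson algebras.

Here we consider this problem for close relatives of Weyl algebras: the rings of twisted differential operators on $\mathbb{P}^{n}$ and their classical limits. These are quotients of the enveloping and symmetric algebras of $\mathfrak{sl}_{n+1}$. Over $\mathbb{C}$ they have automorphisms of arbitrarily large degree, already for $n=1$ \cite{Di73}. They also have forms over smaller fields, obtained by Hamiltonian reduction as follows.

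\begin{defn*}
Let $L=k(\iota)$ be a quadratic field extension with $\overline{\iota}=-\iota$, and let $h=\sum_{i=0}^{n}c_{i}z_{i}\overline{z}_{i}$, where $n\geq1$ and $c_{i}\in k^{*}$, be a hermitian form. Let $W$ be either the Weyl algebra or the polynomial Poisson algebra over $L$ with generators $z_{i},\overline{z}_{i}$ and brackets
\[
[z_{i},z_{j}]=[\overline{z}_{i},\overline{z}_{j}]=0,\qquad[z_{i},\overline{z}_{j}]=\iota\,\delta_{ij}/c_{i}.
\]
Conjugation extends to an automorphism of $W$ exchanging $z_{i}$ and $\overline{z}_{i}$. Let $W^{0}$ be the $k$-algebra of its fixed elements which have zero bracket with $q=\frac{1}{2}\sum c_{i}(z_{i}\overline{z}_{i}+\overline{z}_{i}z_{i})$. The quantum, respectively classical, \emph{unitary reduction} at level $\lambda\in k$ is
\[
A_{\lambda}(h)=W^{0}/(q-\lambda).
\]
\end{defn*}

All statements about $A_{\lambda}(h)$ apply to both versions, endomorphisms of Poisson algebras being required to preserve the bracket. In the quantum case, $A_{\lambda}(h)\otimes_{k}L$ is a ring of twisted differential operators on $\mathbb{P}_{L}^{n}$. In the classical case, with $k=\mathbb{R}$ and all $c_{i}=1$, the algebra $A_{1}(h)$ consists of the polynomial functions on $\mathbb{CP}^{n}$. In general $A_{\lambda}(h)$ is generated by the Lie algebra $\mathfrak{su}(h)$. The following theorem settles Dixmier's problem for unitary reductions when $n\geq4$.

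\begin{thm}\label{thm:main}
Let $h$ be a nondegenerate hermitian form of rank $n+1\geq2$ and let $\lambda\in k$.

a) If $h$ is anisotropic, then every endomorphism of $A_{\lambda}(h)$ either has image $k$ or is an automorphism induced by an automorphism of $\mathfrak{su}(h)$.

b) If $h$ is isotropic and $n\geq4$, then $A_{\lambda}(h)$ has an injective endomorphism which is not surjective.
\end{thm}

Rescaling the $\overline{z}_{i}$ shows that $A_{\lambda}(h)\otimes_{k}L$ does not depend on the $c_{i}$. So for $n\geq4$, the algebras in a) lose the Dixmier property after a quadratic extension of scalars. What prevents the existence of other endomorphisms over $k$ is the arithmetic of the variety at infinity. The leading terms of a nonlinear endomorphism Poisson commute, an observation which goes back to \cite{Di68}. They therefore map this variety onto a subvariety of less than half its dimension, and this contradicts a theorem of Karpenko and Merkurjev \cite{KM}. The idea of using such an obstruction at infinity is due to Totaro \cite{To}, whose work is the closest to ours. He determined the automorphisms of affine quadrics defined by anisotropic forms of first Witt index one. The Poisson bracket allows us to dispense with any hypothesis on that index, and our maps are not assumed to be invertible.

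The second theorem concerns inner forms of $\mathfrak{sl}_{N}$. For a central simple algebra $D$ of degree $N$ and an integer $1\leq r\leq N/2$, let $\N_{r}\subset\mathfrak{sl}_{1}(D)$ be the variety of elements of square zero and reduced rank at most $r$.

\begin{thm}\label{thm:inner}
Let $D$ be a central division $k$-algebra of prime power degree $N$, let $r<N$ be a divisor of $N$ and let $\g=\mathfrak{sl}_{1}(D)$. Let $A$ be a quotient of $U(\g)$, or a Poisson quotient of $S(\g)$, whose associated graded ring is $k[\N_{r}]$. Then every endomorphism of $A$ either has image $k$ or is an automorphism induced by an automorphism of $\g$.
\end{thm}

Some natural cases are not decided here. These include isotropic forms $h$ with $n\leq3$, and the analogue of Theorem \ref{thm:main} a) for an arbitrary coadjoint orbit of a compact group.

The article is arranged as follows. Theorem \ref{thm:main} is proved in the first section. We describe the variety at infinity in subsection \ref{sub:boundary}, treat anisotropic forms in subsection \ref{sub:aniso} and isotropic forms in subsection \ref{sub:iso}. Subsection \ref{sub:spheres} contains a complement on volume preserving maps of spheres. In the second section we prove Theorem \ref{thm:inner} and derive from it an equivariant statement over $\mathbb{C}$.

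\section{Endomorphisms of unitary reductions}

Let $\g$ be an absolutely simple Lie algebra over $k$, identified with its dual, and let $\N\subset\g^{*}$ be a subvariety which over $\overline{k}$ is the closure of a nonzero nilpotent orbit. By a \emph{deformation} of $\N$ we mean a quotient $A$ of $U(\g)$ by a two-sided ideal $I$, or of $S(\g)$ by a Poisson ideal $I$, such that $\gr I$ is the ideal of $\N$. Thus $A$ has a filtration $(A_{j})_{j\geq0}$ with $A_{1}=k\oplus\g$ and $[A_{i},A_{j}]\subset A_{i+j-1}$, and $B=\gr A$ is the graded Poisson algebra $k[\N]$. We call $X=\mathrm{Proj}(B)$ the \emph{boundary} of $A$. The next lemma turns nonlinear endomorphisms into rational self-maps of $X$.

\begin{lem}\label{lem:leading}
Let $A$ be a deformation of $\N$, let $\dim\N=2d$ and let $\varphi$ be an endomorphism of $A$. Then one of the following holds:

a) $\varphi(A)=k$;

b) $\varphi$ is an automorphism induced by an automorphism of $\g$;

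c) there is a dominant rational map $X\dashrightarrow Z$, defined over $k$, onto a closed subvariety $Z\subset X$ of dimension at most $d-1$.
\end{lem}

\begin{proof}
Let $M\geq0$ be the least integer such that $\varphi(\g)\subset A_{M}$. If $M\leq1$, then
\[
\varphi(\g)=[\varphi(\g),\varphi(\g)]\subset[A_{1},A_{1}]=\g.
\]
As $\g$ is simple, $\varphi|_{\g}$ is zero or an automorphism. Since $\g$ generates $A$, we get a) in the first case. In the second case $\varphi$ maps each finite dimensional space $A_{j}$ onto itself, and we get b).

Suppose that $M\geq2$. Composing $\varphi|_{\g}$ with $A_{M}\rightarrow B_{M}$ gives a nonzero linear map, which extends to an algebra homomorphism $\tau:S(\g)\rightarrow B$ multiplying degrees by $M$. A homogeneous element $f$ of degree $j$ of the ideal of $\N$ is the symbol of some $\tilde{f}\in I$. Substituting $\varphi(x)$ for each $x\in\g$ in $\tilde{f}$ gives zero, and the class in $B_{jM}$ of this expression is $\tau(f)$. So $\tau$ factors through $B$. It therefore defines a rational map $X\dashrightarrow X$, and the closure $Z$ of its image has dimension $\operatorname{trdeg}_{k}\tau(B)-1$.

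For $x,y\in\g$, the Poisson bracket of $\tau(x)$ and $\tau(y)$ is the class in $B_{2M-1}$ of
\[
[\varphi(x),\varphi(y)]=\varphi([x,y])\in A_{M}.
\]
This class is zero because $2M-1>M$. Hence, at each point of the open orbit of $\N$, the differentials of the elements of $\tau(B)$ span an isotropic subspace of a symplectic vector space of dimension $2d$. Since $k$ has characteristic zero, it follows that $\operatorname{trdeg}_{k}\tau(B)\leq d$, which gives c).
\end{proof}

We record the geometric meaning of Theorem \ref{thm:main} over $\mathbb{R}$ before turning to its proof. View $\mathbb{CP}^{n}$ as the set of hermitian projectors of rank one on $\mathbb{C}^{n+1}$. A self-map is \emph{polynomial} if it is the restriction of a polynomial self-map of the real vector space of hermitian matrices.

\begin{cor}\label{cor:CPn}
For every $n\geq1$, a polynomial map $\psi:\mathbb{CP}^{n}\rightarrow\mathbb{CP}^{n}$ which preserves the Fubini--Study symplectic form belongs to $\mathrm{PU}(n+1)$.
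\end{cor}

\begin{proof}
Take $k=\mathbb{R}$ and all $c_{i}=1$. The classical algebra $A_{1}(h)$ consists of the circle invariant polynomial functions on $S^{2n+1}$, that is, of the polynomials in the entries $z_{i}\overline{z}_{j}$ of a projector $p$. By symplectic reduction, its bracket is a nonzero multiple of the Fubini--Study one. Being symplectic, $\psi$ is a local diffeomorphism, so $\psi^{*}$ is a Poisson endomorphism whose image is not $\mathbb{R}$. By Theorem \ref{thm:main} a), $\psi$ acts on $y=p-\frac{1}{n+1}\mathrm{id}$ through an automorphism of $\mathfrak{su}(n+1)$. Inner automorphisms give the elements of $\mathrm{PU}(n+1)$. Outer ones exist only for $n\geq2$. They change the sign of the eigenvalues of $y$, and so do not preserve $\mathbb{CP}^{n}$.
\end{proof}

\begin{rem}
Polynomial maps cannot be replaced by rational maps without real poles. For instance, on $\mathbb{CP}^{1}\simeq\{(w,t)\in\mathbb{C}\times\mathbb{R}:|w|^{2}+t^{2}=1\}$, the map $(w,t)\mapsto(\frac{1+it}{1-it}w,t)$ preserves the area form.
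\end{rem}

\subsection{The boundary of a unitary reduction}\label{sub:boundary}

We write $q_{h}$ for the quadratic form $v\mapsto h(v)$ on the $k$-vector space $V=L^{n+1}$, and $Q\subset\mathbb{P}_{k}^{2n+1}$ for the corresponding smooth quadric, of dimension $2n$. By definition, $h$ is anisotropic if and only if $q_{h}$ is.

\begin{lem}\label{lem:boundary}
The algebra $A_{\lambda}(h)$ is a deformation of the closure $\N$ of the minimal nilpotent orbit of $\mathfrak{su}(h)$, which has dimension $2n$. Its boundary $X$ has the following properties:

a) There is a dominant rational map $Q\dashrightarrow X$.

b) If $h$ is anisotropic, then every closed point of $X$ has even degree.
\end{lem}

\begin{proof}
We have $[q,z_{i}]=-\iota z_{i}$ and $[q,\overline{z}_{i}]=\iota\overline{z}_{i}$. So $W^{0}\otimes_{k}L$ is the part of weight zero of $W$, where $z_{i}$ has weight $1$ and $\overline{z}_{i}$ has weight $-1$. It is generated by the products $z_{i}\overline{z}_{j}$. Filter $W^{0}$ by half the total degree. Then $\gr W^{0}\subset k[V]$ is the coordinate ring of the variety of hermitian matrices $(m_{ij})=(z_{i}\overline{z}_{j})$ of rank at most one. It is a domain, and $q-\lambda$ is central in $W^{0}$ with symbol $q_{h}$. Therefore
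\[
\gr A_{\lambda}(h)=(\gr W^{0})/(q_{h})\subset k[V]/(q_{h}).
\]
This ring is geometrically integral, as $q_{h}$ has rank at least $4$. Its spectrum $\N$ is defined by the further equation $\sum c_{i}m_{ii}=0$. Over $L$, the matrices $(c_{i}m_{ij})$ identify $\N$ with the variety of traceless matrices of rank at most one, which is the closure of the minimal orbit. The symmetrized quadratic elements of $W^{0}$ form the Lie algebra $\mathfrak{u}(h)=\mathfrak{su}(h)\oplus kq$, and the symbols of the elements of $\mathfrak{su}(h)$ generate $\gr A_{\lambda}(h)$. This proves the first assertion, and the above inclusion gives a).

Suppose that $X$ has a point over an extension $k'/k$ of odd degree. This point is represented by a hermitian matrix $(m_{ij})$ of rank one over the field $L\otimes_{k}k'$ such that $\sum c_{i}m_{ii}=0$. A nonzero column $v=(m_{ij})_{i}$ satisfies
\[
h(v)=\sum_{i}c_{i}m_{ij}m_{ji}=m_{jj}\sum_{i}c_{i}m_{ii}=0.
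\]
So $q_{h}$ is isotropic over $k'$, hence over $k$ by Springer's theorem. This proves b).
\end{proof}

\subsection{Non-existence of nonlinear endomorphisms for anisotropic forms}\label{sub:aniso}

The \emph{first Witt index} $i_{1}(Q)$ of a smooth anisotropic projective quadric $Q$ is the Witt index of its quadratic form over the function field $k(Q)$. We use the following result.

\begin{thm}[{Karpenko--Merkurjev \cite[Theorem 3.1]{KM}}]\label{thm:KM}
Let $Q$ be a smooth anisotropic projective quadric over $k$ and let $Z$ be a complete $k$-variety all of whose closed points have even degree. If $Z_{k(Q)}$ has a closed point of odd degree, then
\[
\dim Z\geq\dim Q-i_{1}(Q)+1.
\]
\end{thm}

Together with Lemma \ref{lem:leading}, applied with $d=n$, the next proposition proves Theorem \ref{thm:main} a).

\begin{prop}\label{prop:aniso}
Let $h$ be anisotropic and let $X$ be the boundary of $A_{\lambda}(h)$. If there is a dominant rational map from $X$ onto a closed subvariety $Z\subset X$, then $\dim Z\geq n$.
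\end{prop}

\begin{proof}
By Lemma \ref{lem:boundary}, the closed points of $Z$ have even degree, and the composition $Q\dashrightarrow X\dashrightarrow Z$ is a $k(Q)$-rational point of $Z$. The Witt index of a nondegenerate form of dimension $2n+2$ is at most $n+1$. So Theorem \ref{thm:KM} gives $\dim Z\geq2n-(n+1)+1=n$.
\end{proof}

\subsection{Non-surjective endomorphisms for isotropic forms}\label{sub:iso}

Suppose now that $h$ is isotropic and put $A=A_{\lambda}(h)$. The brackets of $W$ are given by the form dual to $h$, so $A$ does not depend on the choice of an orthogonal basis. We may thus assume that $c_{0}=1$ and $c_{1}=-1$. The elements $a=z_{0}+z_{1}$ and $b=\frac{1}{2}(z_{0}-z_{1})$ then satisfy
\[
[a,\overline{a}]=[b,\overline{b}]=0,\qquad[b,\overline{a}]=[a,\overline{b}]=\iota,\qquad a\overline{b}+b\overline{a}=z_{0}\overline{z}_{0}-z_{1}\overline{z}_{1}.
\]
For $2\leq i\leq n$, consider the following elements of $A$:
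\[
e=a\overline{a},\qquad\theta=\iota^{-1}(b\overline{a}-\overline{b}a),\qquad x_{i}=z_{i}\overline{a}+a\overline{z}_{i},\qquad p_{i}=\frac{c_{i}}{2\iota}(z_{i}\overline{a}-a\overline{z}_{i}).
\]
Up to antisymmetry, the only nonzero brackets between them are
\begin{equation}\label{eq:brackets}
[p_{i},x_{i}]=e,\qquad[\theta,e]=2e,\qquad[\theta,x_{i}]=x_{i},\qquad[\theta,p_{i}]=p_{i}.
\end{equation}
By Lemma \ref{lem:boundary}, $A$ is a domain and $e\neq0$. Since $[e,\cdot\,]$ is locally nilpotent, the powers of $e$ form an Ore set and $A\subset A[e^{-1}]$.

Let $U=\mathrm{Spec}(k[e^{\pm1},x_{2},\ldots,x_{n}])=\mathbb{G}_{m}\times\mathbb{A}^{n-1}$, where $e$ and the $x_{i}$ are regarded as independent variables. Let $\mathcal{D}(U)$ be the ring of differential operators on $U$ in the quantum case, and the Poisson algebra of their symbols in the classical case. The following description is an instance of Joseph's localization at a highest root vector \cite{Jo}.

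\begin{lem}\label{lem:local}
There is an isomorphism $\mathcal{D}(U)\simeq A[e^{-1}]$ which preserves $e$ and the $x_{i}$, and under which $p_{i}=e\partial_{x_{i}}$ and $\theta=2e\partial_{e}+\sum x_{i}\partial_{x_{i}}$.
\end{lem}

\begin{proof}
By (\ref{eq:brackets}), the elements $e^{-1}p_{i}$ and $\frac{1}{2}(\theta-\sum x_{i}e^{-1}p_{i})$ satisfy the defining relations of $\partial_{x_{i}}$ and $e\partial_{e}$. We get a homomorphism $\mathcal{D}(U)\rightarrow A[e^{-1}]$. It is injective because $\mathcal{D}(U)$ is simple, respectively Poisson simple.

Surjectivity can be checked over $L$. For $u,v\in\{a,b,z_{2},\ldots,z_{n}\}$ we have
\[
u\overline{v}=(u\overline{a})e^{-1}(a\overline{v}).
\]
It is therefore enough to show that the image contains all the $u\overline{a}$ and $a\overline{v}$. It contains $e^{\pm1}$ and, for $i\geq2$, the elements $z_{i}\overline{a}$ and $a\overline{z}_{i}$, hence also $z_{i}\overline{z}_{i}$. The relation $q=\lambda$ then shows that it contains $b\overline{a}+a\overline{b}$. Finally, $b\overline{a}-a\overline{b}$ differs from $\iota\theta$ by a constant.
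\end{proof}

The next proposition is Theorem \ref{thm:main} b).

\begin{prop}
If $h$ is isotropic and $n\geq4$, then $A$ has an injective endomorphism which is not surjective.
\end{prop}

\begin{proof}
Alp\"oge's map, whose components are
\[
(1+xy)^{3}z+y^{2}(1+xy)(4+3xy),\quad y+3x(1+xy)^{2}z+3xy^{2}(4+3xy),\quad2x-3x^{2}y-x^{3}z,
\]
has Jacobian determinant $-2$ and takes the same value at $(0,0,-\frac{1}{4})$ and $(1,-\frac{3}{2},\frac{13}{2})$ \cite[Theorem 3.3]{Ga}. Compose it with the inverse of its linear part and extend it by the identity in $n-4$ further variables. We obtain a non-injective map $F:\mathbb{A}^{n-1}\rightarrow\mathbb{A}^{n-1}$ over $\mathbb{Q}$, of Jacobian determinant $1$, such that $F(x)-x$ vanishes to order two at the origin.

Let $C\subset A$ be the subalgebra generated by $e$, $\theta$, the $x_{i}$ and the $p_{i}$. By (\ref{eq:brackets}) we have $eC=Ce$, and by Lemma \ref{lem:local} we have $C[e^{-1}]=A[e^{-1}]$. Choose $c\geq1$ such that $e^{c}\mathfrak{su}(h)\subset C$, put $m=c+1$ and define
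\[
\Phi:U\rightarrow U,\qquad(e,x)\mapsto(e,e^{-m}F(e^{m}x)).
\]
This morphism is \'etale. Pulling back functions and lifting vector fields thus defines, as in \cite{BCW}, an endomorphism $\Phi^{*}$ of $\mathcal{D}(U)$. It is injective on symbols, so it is injective and preserves the order of every element.

We claim that $\Phi^{*}(A)\subset A$. The second component of $\Phi$ is polynomial in $(e,x)$ and congruent to $x$ modulo $e^{m}$. Its Jacobian matrix with respect to $x$ has determinant $1$, and the inverse of this matrix is polynomial and congruent to the identity modulo $e^{m}$. It follows that the lifts of $\partial_{x_{i}}$ and $e\partial_{e}$ differ from these fields by elements of
\[
\sum_{j}e^{m}k[e,x]\,\partial_{x_{j}}=\sum_{j}e^{c}k[e,x]\,p_{j}.
\]
So $\Phi^{*}$ changes each generator of $C$ by an element of the two-sided ideal $e^{c}C$. It therefore preserves $C$ and induces the identity of $C/e^{c}C$. For $y\in\mathfrak{su}(h)$ we deduce that
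\[
e^{c}(\Phi^{*}y-y)=\Phi^{*}(e^{c}y)-e^{c}y\in e^{c}C.
\]
Hence $\Phi^{*}y\in y+C\subset A$, which proves the claim.

If $\Phi^{*}|_{A}$ were surjective, then $\Phi^{*}$ would be surjective on $A[e^{-1}]=\mathcal{D}(U)$, hence on the elements of order zero. Then $\Phi$ would be a closed immersion. This is impossible, since its restriction to $\{e=1\}$ is $F$.
\end{proof}

\subsection{Complement: volume preserving maps of spheres}\label{sub:spheres}

For maps which preserve only a volume form, the leading terms are merely algebraically dependent, and a stronger hypothesis on the boundary is needed. The following proposition extends Totaro's theorem \cite{To} from automorphisms to \'etale endomorphisms.

\begin{prop}\label{prop:quadric}
Let $f$ be an anisotropic quadratic form in $N\geq3$ variables whose projective quadric $Q$ has first Witt index one. Then every \'etale endomorphism $\psi$ of the affine quadric $\{f=1\}$ is an orthogonal transformation.
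\end{prop}

\begin{proof}
Choose coordinates $x_{1},\ldots,x_{N}$ in which $f$ is diagonal, and filter $R=k[x]/(f-1)$ by degree. The ring $\gr R=k[x]/(f)$ is a domain, so the units of $R$ are constant. Let $M\geq1$ be the largest degree of the components $\psi_{i}$ of $\psi$, and let $\overline{\psi}_{i}$ be their classes in $(\gr R)_{M}$. These classes define a rational map $Q\dashrightarrow Q$. It is dominant by Springer's theorem and Theorem \ref{thm:KM}. Hence $\overline{\psi}_{2},\ldots,\overline{\psi}_{N}$ are algebraically independent.

The form $\omega=dx_{2}\wedge\cdots\wedge dx_{N}/\partial_{1}f$ extends to a nowhere vanishing form on $\{f=1\}$, and likewise on the smooth locus of $\{f=0\}$. On both varieties we have
\[
dg_{2}\wedge\cdots\wedge dg_{N}=J(g_{2},\ldots,g_{N})\,\omega,\qquad J(g_{2},\ldots,g_{N})=\det\frac{\partial(f,g_{2},\ldots,g_{N})}{\partial(x_{1},\ldots,x_{N})}.
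\]
So $J(\overline{\psi}_{2},\ldots,\overline{\psi}_{N})\neq0$ in $\gr R$, and $J(\psi_{2},\ldots,\psi_{N})\in R$ has degree exactly $1+(N-1)(M-1)$. On the other hand, $\psi^{*}\omega=c\,\omega$ for some $c\in k^{*}$, so that $J(\psi_{2},\ldots,\psi_{N})=c\,\psi^{*}(\partial_{1}f)$ has degree at most $M$. As $N\geq3$, this forces $M=1$.

Thus $\psi(x)=gx+v$, where $g$ is invertible because $\psi$ is dominant, and $f(gx+v)-1=\mu(f(x)-1)$ for some $\mu\in k$. The linear terms give $v=0$, and the constant terms then give $\mu=1$.
\end{proof}

\begin{cor}
If $n=2^{s}$ with $s\geq1$, then every polynomial self-map of the round sphere $S^{n}$ which preserves the volume form up to sign is an isometry.
\end{cor}

\begin{proof}
The real points are Zariski dense in the affine quadric, so such a map is an \'etale endomorphism of it. By Hoffmann's theorem \cite{Ho}, an anisotropic form of dimension $2^{s}+1$ has first Witt index one. So Proposition \ref{prop:quadric} applies.
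\end{proof}

We do not know whether the corollary holds in the other dimensions $n\geq3$.

\section{Forms of Grassmannians attached to division algebras}

\subsection{General setup}

Let $D$ be a central simple $k$-algebra of degree $N$ and let $1\leq r\leq N/2$. The right ideals of $D$ of reduced dimension $r$ are parametrized by the generalized Severi--Brauer variety $Y=\mathrm{SB}(r,D)$. It is a form of the Grassmannian $\mathrm{Gr}(r,N)$, of dimension $d=r(N-r)$. The variety $\N_{r}$ has dimension $2d$, and its open orbit $\N_{r}^{\circ}$ consists of the elements of reduced rank exactly $r$. The morphism
\[
\pi:\N_{r}^{\circ}\rightarrow Y,\qquad x\mapsto xD,
\]
is invariant under homotheties and identifies $\N_{r}^{\circ}$ with an open subset of the cotangent bundle of $Y$. The rings of global differential operators on $Y$ twisted by scalar powers of the canonical bundle are deformations of $\N_{r}$, by \cite{BB} and the normality of $\N_{r}$ \cite{KP}. They are the main examples in Theorem \ref{thm:inner}.

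Assume from now on that $D$ is a division algebra, that $N$ is a prime power and that $r<N$ divides $N$. We use two known facts:

(i) The algebra $D\otimes_{k}k(Y)$ has index $r$ \cite{Bl}.

(ii) The variety $Y$ is incompressible, that is, every rational map $Y\dashrightarrow Y$ is dominant \cite{Ka}.

\subsection{Proof of Theorem \ref{thm:inner}}

By Lemma \ref{lem:leading}, it suffices to prove the following analogue of Proposition \ref{prop:aniso}.

\begin{prop}
Let $X=\mathrm{Proj}(k[\N_{r}])$. If there is a dominant rational map from $X$ onto a closed subvariety $Z\subset X$, then $\dim Z\geq d$.
\end{prop}

\begin{proof}
The field $K=k(\N_{r})$ is purely transcendental over $k(Y)$, so $D\otimes_{k}K$ has index $r$ by (i). The dominant map $\N_{r}\dashrightarrow X\dashrightarrow Z$ is represented by a nonzero element of $D\otimes_{k}K$ of reduced rank at most $r$. Since reduced ranks are divisible by the index, this rank equals $r$. So the generic point of $Z$ lies in the image of $\N_{r}^{\circ}$, and $\pi$ induces a rational map $Z\dashrightarrow Y$.

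The generic fiber of $\pi$ is a nonempty open subset of an affine space over the infinite field $k(Y)$. Hence $\pi$ has a rational section which meets the open set on which the maps
\[
\N_{r}\dashrightarrow X\dashrightarrow Z\dashrightarrow Y
\]
are successively defined. We obtain a rational map $Y\dashrightarrow Y$ which factors through $Z$. It is dominant by (ii), and so $\dim Z\geq\dim Y=d$.
\end{proof}

\subsection{An equivariant statement over the complex numbers}

Let $\zeta$ be a primitive $N$-th root of unity. Let $\Gamma\simeq(\mathbb{Z}/N)^{2}$ be the subgroup of $\mathrm{PGL}_{N}(\mathbb{C})$ generated by the classes of $u=\mathrm{diag}(1,\zeta,\ldots,\zeta^{N-1})$ and of the cyclic permutation matrix $v$.

\begin{cor}
Let $N$ be a prime power, let $r<N$ be a divisor of $N$ and let $A$ be a deformation over $\mathbb{C}$ of $\N_{r}\subset\mathfrak{sl}_{N}(\mathbb{C})$, for instance a ring of twisted differential operators on $\mathrm{Gr}(r,N)$. Then every injective endomorphism of $A$ which commutes with $\Gamma$ is an automorphism induced by an automorphism of $\mathfrak{sl}_{N}(\mathbb{C})$.
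\end{cor}

\begin{proof}
The matrices $u$ and $v$ are eigenvectors for conjugation by $\Gamma$, and their characters generate the dual group. Let $\Gamma$ act on $K=\mathbb{C}(s,t)$ by multiplying $s$ and $t$ by the inverses of these characters. Then $K$ is a Galois extension of $k=\mathbb{C}(s^{N},t^{N})$ with group $\Gamma$, and $D=M_{N}(K)^{\Gamma}$ is the central simple $k$-algebra generated by $su$ and $tv$. It is a central localization of a skew polynomial ring in these two elements, hence a domain, and so a division algebra of degree $N$.

By Galois descent, $A'=(A\otimes_{\mathbb{C}}K)^{\Gamma}$ is a deformation of $\N_{r}\subset\mathfrak{sl}_{1}(D)$, and an injective endomorphism $\varphi$ of $A$ commuting with $\Gamma$ induces an injective endomorphism of $A'$. By Theorem \ref{thm:inner}, the latter is an automorphism preserving $\mathfrak{sl}_{1}(D)$. Extending scalars back to $K$, we conclude that $\varphi$ is an automorphism preserving $\mathfrak{sl}_{N}(\mathbb{C})$.
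\end{proof}

\end{document}
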